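\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dir}{\mathcal D}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Vanishing theorems for bundles of subexponential rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Potier's vanishing theorem concerns bundles whose rank is at most the
dimension $n$ of the base. We show that, under a two-sided curvature bound, the
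effect of small rank persists exactly as long as the rank is subexponential in
$n$. The same method gives an exponential lower bound, of the kind conjectured by
Halperin and by Buchweitz, Greuel and Schreyer, for the rank of bounded holomorphic
complexes which are uniformly exact near the boundary of a ball. The bound depends
on the uniformity constants, so it does not settle those conjectures.
\end{abstract}
\maketitle
\setlength{\parskip}{.1in}

By theorems of Le Potier \cite{lp} and Evans--Griffith \cite{eg}, which are related
by an argument of Ein \cite{ein}, the presence of cohomology in suitable degrees
forces the rank of a bundle to be large. The resulting bounds are linear in the
dimension. In this note we prove vanishing theorems which yield exponential bounds.
The price is that the hypotheses are metric.

\begin{theoremalpha}\label{vanishing}
\emph{(1)} Let $X$ be a compact complex manifold of dimension $n$, let $L$ be a
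positive Hermitian line bundle, and let $E$ be a Hermitian holomorphic bundle of
rank $N$. Assume that $E$ and $E^*\otimes L$, with the given metrics, are Griffiths
semipositive. Then, for positive integers $q$ and $t$,
\[H^q(X,K_X\otimes E\otimes L^t)=0\qquad\text{if}\qquad tq>n\sqrt{2n\log 2N}.\]
\emph{(2)} Let $M$ be a closed Riemannian spin manifold of dimension $m$. Let $E$
be a Hermitian bundle of rank $N$ with a unitary connection such that
$\|R^E(v,w)\|\le\epsilon$ for all orthonormal $v,w$. If the scalar curvature
satisfies $\Sc>4\epsilon\, m\sqrt{m\log 2N}$, then there are no non-zero harmonic
spinors with coefficients in $E$.
\end{theoremalpha}

In the setting of (1), vanishing is known for $q\ge N$ (\cite{lp}), for $t>N$
(\cite{ds}), and for $t>n$ (directly from Nakano's theorem). When $N>n$ all of these
require a twist of order $n$. By (1), a twist $o(n)$ kills the cohomology in degrees
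$q\ge n/2$ as soon as $\log N=o(n)$, and this range of ranks is optimal
(Remark \ref{sharp}). In the same way, (2) replaces the constant of order $m^2$ in
Gromov's K-area inequality (\cite{gromov}) by $o(m^2)$ precisely for bundles of
subexponential rank.

Our motivation comes from finite free complexes whose homology is non-zero and
supported at a point of $\CC^n$. Halperin's toral rank conjecture \cite{halperin}
and the Buchweitz--Greuel--Schreyer conjecture on matrix factorizations \cite{bgs}
predict that certain complexes of this kind have rank exponential in $n$. The bound
$2^n$ was proved by Walker for resolutions of modules \cite{walker}, and by
VandeBogert for all bounded complexes over regular rings of characteristic two
\cite{vdb}. For general complexes in characteristic zero it is false \cite{iw}, and
the published general bounds that we know of are linear in $n$ (see \cite{abi},
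\cite{amann}). We obtain an exponential bound with no assumption on gradings, flags
or Euler characteristics, but with a quantitative assumption of exactness.

\begin{theoremalpha}\label{rank}
Let $\BB\subset\CC^n$ be the open unit ball and let $D$ be a holomorphic
$N\times N$ matrix on $\BB$, with $D^2=0$ and $\|D(z)\|\le 1$ for all $z$. Assume
that the homology sheaf of $(\OO_\BB^N,D)$ is non-zero and that, for some $\sigma>0$
and $0<r<1$,
\[D(z)D(z)^*+D(z)^*D(z)\ge\sigma^2\qquad\text{for }\ r\le|z|<1.\]
Then $\log 2N\ge 2^{-18}\,\sigma^4(1-r)^2\,n$.
\end{theoremalpha}

After rescaling, every finite free complex over $\CC\{z_1,\dots,z_n\}$ with non-zero
homology of finite length satisfies these hypotheses, with $r=1/2$ and some
$\sigma>0$. So does the endomorphism complex of a non-trivial matrix factorization
of an isolated singularity. However, we have no a priori lower bound for $\sigma$.
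\emph{For this reason Theorem \ref{rank} falls short of the above conjectures, and
does not give an unconditional exponential bound for them.}

The proofs follow the Bochner technique. In this way both theorems reduce to a
statement of linear algebra, which contains the new ingredient. By a \emph{Clifford
system} on a finite-dimensional Hermitian space $S$ we mean self-adjoint operators
$\gamma_1,\dots,\gamma_m$ such that $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$.

\begin{theoremalpha}\label{basic}
Let $\gamma_1,\dots,\gamma_m$ be a Clifford system on $S$, let $E$ be a Hermitian
space of dimension $N$, and set $\tau=2\sqrt{m\log 2N}$. For every unit vector
$u\in E\otimes S$ and all operators $A_a$, $A_{ab}$ on $E$ of norm at most $1$,
\begin{enumerate}
\item $\sum_{a}|\langle(A_a\otimes\gamma_a)u,u\rangle|\le\sqrt{m\tau}$;
\item $\sum_{a,b}|\langle(A_{ab}\otimes\gamma_a\gamma_b)u,u\rangle|\le m\tau$.
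\end{enumerate}
\end{theoremalpha}

The trivial bounds are $m$ and $m^2$. To improve them, we attach to $u$ an operator
of rank at most $N$ on $S$, and show that conjugation by a random $\gamma_a$ makes it
almost orthogonal to itself. As in small-set expansion on the Boolean cube
(\cite{kkl}), this follows from an estimate for many steps of the random walk. That
estimate is Proposition \ref{return}, which is proved on $S\otimes S$.

\section{Background on Bochner formulas and Clifford systems}

Here we collect the curvature identities that we need, referring to \cite{demailly}
and \cite{lm} for details, and prove two elementary inequalities. Norms of
operators are operator norms, unless marked as Hilbert--Schmidt norms $\|\cdot\|_2$.

Let $(X,\omega)$ be a compact K\"ahler manifold and $V$ a Hermitian holomorphic
bundle. At a given point write $\omega=i\sum dz_j\wedge d\bar z_j$ and
$\Theta(V)=\sum\Theta_{jk}\,dz_j\wedge d\bar z_k$. Let $e_j$ be exterior
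multiplication by $d\bar z_j$ on $\Lambda^{0,\bullet}$, and let $e_j^*$ be its adjoint.

\begin{theorem}\label{nakano}
\emph{(Bochner--Kodaira--Nakano, \cite[Chapter VII, \S\S2 and 7]{demailly})}
If the self-adjoint operator $\sum_{j,k}\Theta_{jk}\otimes e_ke_j^*$ is positive
definite on $V\otimes\Lambda^{0,q}$ at every point, then $H^q(X,K_X\otimes V)=0$.
\end{theorem}

On a Riemannian spin manifold, let $c_a$ be Clifford multiplication by the $a$-th
vector $v_a$ of an orthonormal frame. The $c_a$ are skew-adjoint, they anticommute,
and $c_a^2=-1$. Let $\Dir$ be the Dirac operator with coefficients in a Hermitian
bundle $E$ with a unitary connection.

\begin{theorem}\label{lich}
\emph{(1) (Lichnerowicz, \cite[Theorem II.8.17]{lm})}
\[\Dir^2=\nabla^*\nabla+\tfrac14\Sc+\tfrac12\sum_{a,b}R^E(v_a,v_b)\otimes c_ac_b.\]
\emph{(2) (\cite[Theorem II.5.7]{lm})} If the manifold is complete, then $\Dir$ is
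essentially self-adjoint on smooth sections with compact support.\\
\emph{(3) (Hitchin, \cite{hitchin})} On a K\"ahler manifold the spinor bundle is
$\Lambda^{0,\bullet}\otimes K^{1/2}$ and, for $E$ trivial,
$\Dir=\sqrt2(\bar\partial+\bar\partial^*)$.
\end{theorem}

We give $\BB$ the complete K\"ahler metric of holomorphic sectional curvature $-4$.
It is invariant under the automorphisms of $\BB$ and is Euclidean at the origin. Its
scalar curvature is $-4n(n+1)$. The distance $\rho$ from the origin satisfies
$\tanh\rho=|z|$, and the volume density in polar coordinates is
$\sinh^{2n-1}\rho\,\cosh\rho$. We will use the following Hardy inequality.

\begin{proposition}\label{hardy}
Let $n\ge2$ and $\mu=(n-\frac12)(n-\frac32)$. Every smooth compactly supported
spinor $u$ on $\BB$, with coefficients in a trivial bundle, satisfies
\[\int|\Dir u|^2\ge\int\bigl(\mu(|z|^{-2}-1)-n\bigr)|u|^2.\]
\end{proposition}

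\begin{proof}
Let $h(\rho)$ be the square root of the volume density and let $Y=(h'/h)\nabla\rho$.
Expand $\int|\nabla u+Y\otimes u|^2\ge0$ and integrate by parts. The origin gives no
boundary term, since $|Y|=O(1/\rho)$ and $2n\ge4$. We get
$\int|\nabla u|^2\ge\int(\operatorname{div}Y-|Y|^2)|u|^2$, where
\[\operatorname{div}Y-|Y|^2=\frac{h''}{h}
=n^2+\frac{\mu}{\sinh^2\rho}+\frac1{4\cosh^2\rho}.\]
Since $\sinh^{-2}\rho=|z|^{-2}-1$ and $\frac14\Sc=-n^2-n$, the claim follows from
Theorem \ref{lich}(1).
\end{proof}

Finally, given a Clifford system and a set $I=\{a_1<\dots<a_k\}$, we write
$\gamma_I=\gamma_{a_1}\cdots\gamma_{a_k}$. For fixed $k$, sums of squared
expectation values of the $\gamma_I$ were studied, by means of the Lov\'asz number,
by Hastings--O'Donnell \cite{ho}, Linz \cite{linz} and Anschuetz--Chen--Kiani--King
\cite{ackk}. We need a version which is uniform in $k$.

\begin{proposition}\label{return}
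For all unit vectors $s,s'\in S$ and all real $x$,
\[\sum_{|I|\ \mathrm{even}}x^{|I|}\,|\langle\gamma_Is,s'\rangle|^2\le(1+x^2)^{m/2}.\]
\end{proposition}

\begin{proof}
The operators $\gamma_a\otimes\gamma_a$ on $S\otimes S$ are commuting self-adjoint
involutions. Hence $U_\pm=\prod_a(1\pm ix\,\gamma_a\otimes\gamma_a)$ is
$(1+x^2)^{m/2}$ times a unitary operator. For $|I|$ even we have
$\gamma_I^*=i^{|I|}\gamma_I$. Therefore
\[\tfrac12(U_++U_-)=\sum_{|I|\ \mathrm{even}}x^{|I|}\,\gamma_I\otimes\gamma_I^*.\]
The sum in the statement is the matrix coefficient
$\langle\frac12(U_++U_-)(s\otimes s'),s'\otimes s\rangle$.
\end{proof}

\section{Proof of Theorems \ref{vanishing}, \ref{rank} and \ref{basic}}

\noindent\textbf{Proof of Theorem \ref{basic}. }
Take a singular value decomposition $u=\sum_i\lambda_i\,f_i\otimes s_i$. It has at
most $N$ terms, the $f_i$ and the $s_i$ are orthonormal, $\lambda_i>0$, and
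$\sum\lambda_i^2=1$. Let $R\in\End(S)$ have eigenvalue $\lambda_i$ on $s_i$ and be
zero on the orthogonal complement of the $s_i$. Then $\|R\|_2=1$ and
$(\sum\lambda_i)^2\le N$. For $\Gamma\in\End(S)$, in the Hilbert--Schmidt inner
product,
\begin{equation}\label{overlap}
\langle\Gamma R\Gamma^*,R\rangle
=\sum_{i,j}\lambda_i\lambda_j|\langle\Gamma s_i,s_j\rangle|^2.
\end{equation}
If $\|A\|\le1$, then
\[\sum_{i,j}\lambda_i\lambda_j|\langle Af_i,f_j\rangle|^2
\le\sum_{i,j}\frac{\lambda_i^2+\lambda_j^2}{2}\,|\langle Af_i,f_j\rangle|^2\le1.\]
Since $\langle(A\otimes\Gamma)u,u\rangle=\sum_{i,j}\lambda_i\lambda_j
\langle Af_i,f_j\rangle\langle\Gamma s_i,s_j\rangle$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{cs}
|\langle(A\otimes\Gamma)u,u\rangle|^2\le\langle\Gamma R\Gamma^*,R\rangle.
\end{equation}

The maps $T_a:Z\mapsto\gamma_aZ\gamma_a$ are commuting self-adjoint involutions of
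$\End(S)$. Set $T=\sum_aT_a$. We claim that
\begin{equation}\label{expansion}
\|TR\|_2\le\tau.
\end{equation}
Let $y>0$ and $x=\tanh y$. From $e^{\pm yT}=\prod_a(\cosh y\pm T_a\sinh y)$ we get
\[\cosh(yT)R=\cosh^m y\sum_{|I|\ \mathrm{even}}x^{|I|}\,\gamma_IR\gamma_I^*.\]
By (\ref{overlap}) and Proposition \ref{return},
\[\langle\cosh(yT)R,R\rangle\le N\cosh^my\,(1+x^2)^{m/2}
=N(\cosh2y)^{m/2}\le Ne^{my^2}.\]
The function $\xi\mapsto\cosh(y\sqrt\xi)$ is convex for $\xi\ge0$, because its Taylor
coefficients are positive. Apply Jensen's inequality to the spectral measure of
$T^2$ at the unit vector $R$. It shows that the left hand side is at least
$\cosh(y\|TR\|_2)\ge\frac12e^{y\|TR\|_2}$. Hence $\|TR\|_2\le my+y^{-1}\log2N$.
Choosing $y=\sqrt{(\log2N)/m}$ proves (\ref{expansion}).

\noindent\emph{Proof of (1). } By (\ref{cs}), the sum of the squares of the $m$
terms is at most $\langle TR,R\rangle\le\tau$. Now use Cauchy--Schwarz.

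\noindent\emph{Proof of (2). } By (\ref{cs}), the sum of the squares of the $m^2$
terms is at most $\sum_{a,b}\langle T_aT_bR,R\rangle=\|TR\|_2^2\le\tau^2$. We
conclude in the same way. \qed

\noindent\textbf{Proof of Theorem \ref{vanishing}. }
(1) Take $\omega=i\Theta(L)$, and let $\Theta_{jk}$ be the coefficients of
$\Theta(E)$. The hypothesis says that
\[0\le\sum_{j,k}\Theta_{jk}\,\xi_j\bar\xi_k\le|\xi|^2\qquad\text{for all }\xi\in\CC^n.\]
So $\|\Theta_{jj}\|\le1$. The operator-valued form
$\sum\Theta_{jk}\xi_j\bar\xi_k-\frac12|\xi|^2$ has norm at most $1$ when $|\xi|^2=2$.
Polarizing it, we get $\|\Theta_{jk}\|\le1$ for $j\ne k$ as well.

The operators $\gamma_{2j-1}=e_j+e_j^*$ and $\gamma_{2j}=i(e_j-e_j^*)$ form a
Clifford system on $\Lambda^{0,\bullet}$, with $m=2n$, and
\[e_ke_j^*=\tfrac14(\gamma_{2k-1}-i\gamma_{2k})(\gamma_{2j-1}+i\gamma_{2j}).\]
Thus $\sum\Theta_{jk}\otimes e_ke_j^*=\frac14\sum A_{ab}\otimes\gamma_a\gamma_b$
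with $\|A_{ab}\|\le1$. By Theorem \ref{basic}(2), this self-adjoint operator has norm
at most $\frac14m\tau=n\sqrt{2n\log2N}$. Twisting by $L^t$ adds $t\sum e_je_j^*$,
which is multiplication by $tq$ in degree $q$. The assertion follows from
Theorem \ref{nakano}.

(2) Apply Theorem \ref{basic}(2) to $\gamma_a=ic_a$. The last term in
Theorem \ref{lich}(1) then has norm at most
$\frac12\epsilon m\tau=\epsilon m\sqrt{m\log2N}<\frac14\Sc$. Hence $\Dir^2$ is
positive definite. \qed

\begin{remark}\label{sharp}
(a) Let $t(n,N)$ be the least positive integer such that, under the hypotheses of
Theorem \ref{vanishing}(1) and for all ranks at most $N$, the vanishing holds
whenever $q\ge n/2$ and $t\ge t(n,N)$. We have proved that
$t(n,N)\le1+2\sqrt{2n\log2N}$. In the other direction, take $X=\PP^n$, $L=\OO(1)$ and
$E=\wedge^k(T_{\PP^n}(-1))$, with the standard metrics. The curvature of $E$ in a unit
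direction is an orthogonal projection, so the hypotheses hold. But
$K_X\otimes E\otimes L^k=\Omega^{n-k}_{\PP^n}$ has non-zero $H^{n-k}$. Hence $t(n,N)>k$
whenever $1\le k\le n/2$ and $\binom nk\le N$. Consequently, for any sequence $N_n$,
\[t(n,N_n)=o(n)\qquad\text{if and only if}\qquad\log N_n=o(n).\]
We do not know the exact order of $t(n,N)$ within this range.\\
(b) For (2), take the product of the unit sphere $S^{2k}$ with a flat torus of
dimension $m-2k$ carrying parallel spinors. Let $E$ be the pullback of a half-spinor
bundle of the sphere. Then $N=2^{k-1}$, $\epsilon=\frac12$, $\Sc=2k(2k-1)$, and there
is a non-zero harmonic spinor. So the order $m^2$ cannot be improved when $\log N$ is
proportional to $m$.\\
(c) The Koszul complex of $z_1,\dots,z_n$ satisfies the hypotheses of
Theorem \ref{rank} with $\sigma=r$ and $N=2^n$. So the dependence on $n$ in that
theorem has the right order.
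\end{remark}

\noindent\textbf{Proof of Theorem \ref{rank}. }
We add $D$ to the Dolbeault operator as a potential, in the manner of Witten
\cite{witten}. We show first that the resulting complex has a non-zero cohomology
class, and then that this is impossible if $N$ is small.

Set $\Phi=D+D^*$, so that $\Phi^2=DD^*+D^*D$. The two summands have orthogonal images,
hence $\sigma\le1$. In particular the statement is trivial for $n=1$, and we assume
$n\ge2$. Let $\varepsilon$ be the operator $(-1)^q$ on the summand
$\Lambda^{0,q}\otimes K^{1/2}$ of the spinor bundle $S$ of $\BB$. For a constant
$\lambda>0$, to be chosen below, consider on sections of $\CC^N\otimes S$ the operators
\[Q=\sqrt2\,\bar\partial+\lambda D\otimes\varepsilon,\qquad
P=Q+Q^*=\Dir+\lambda\Phi\otimes\varepsilon.\]
Since $D$ is holomorphic and $D^2=0$, we have $Q^2=0$. We claim:\\
(*) \emph{there is a smooth compactly supported section $f$ with $Qf=0$ which is not
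of the form $Qv$ with $v$ smooth.}

To prove (*), trivialize $K^{1/2}$ holomorphically. By Cartan's Theorem A, the sheaf
$\ker D$ is generated by global sections. So there is a holomorphic
$\zeta:\BB\to\CC^N$ with $D\zeta=0$ which is not $D$ of a holomorphic section. We view
it as a $Q$-closed form of degree $0$.

Suppose that $\zeta=Qv$ with $v$ smooth. The component of $v$ of top degree is
$\bar\partial$-closed. If its degree is positive, it equals $\sqrt2\,\bar\partial v'$
for some smooth $v'$, and replacing $v$ by $v-Qv'$ lowers the top degree. In the end
$v$ is holomorphic of degree $0$ and $\zeta=\lambda Dv$, a contradiction.

On the other hand, on the shell $r<|z|<1$ the matrix $D$ is exact at every point, with
smooth contracting homotopy $D^*\Phi^{-2}$. The component of lowest degree of a
$Q$-closed form is killed by $D$. So on the shell it can be removed by subtracting a
$Q$-exact form, which otherwise changes only the next degree. After finitely many
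steps we get $\zeta=Qw$ on the shell. Let $\chi$ be a smooth function which is $0$ in a
neighborhood of $\{|z|\le r\}$ and $1$ outside a compact subset of $\BB$. Then
$f=\zeta-Q(\chi w)$ satisfies (*).

Next we estimate $P$. The operators $\gamma_a=c_a\varepsilon$, for $1\le a\le2n$, form a
Clifford system, and
\[P^2=\Dir^2+\lambda^2\Phi^2+\lambda\sum_a\partial_{v_a}\Phi\otimes\gamma_a.\]
We have $\|\partial_{v_a}D\|\le1$. At the origin this is Cauchy's estimate, and the
general case follows by composing $D$ with an automorphism of $\BB$. Hence
$\|\partial_{v_a}\Phi\|\le2$. By Theorem \ref{basic}(1), the self-adjoint operator
$\sum_a\partial_{v_a}\Phi\otimes\gamma_a$ has norm at most $2b$, where
\[b=\sqrt{2n\tau}=(32\,n^3\log2N)^{1/4}.\]
Put $\kappa=\sqrt{\mu(1-r)}$ and choose $\lambda=\kappa/\sigma$. The terms
$\mu(|z|^{-2}-1)$ and $\lambda^2\Phi^2$ are non-negative everywhere. The first is at
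least $\kappa^2$ for $|z|\le r$, and the second is at least $\kappa^2$ for $|z|\ge r$.
Therefore, by Proposition \ref{hardy}, every smooth compactly supported $u$ satisfies
\begin{equation}\label{gap}
\int|Pu|^2\ge\Bigl(\kappa^2-n-\frac{2\kappa b}{\sigma}\Bigr)\int|u|^2.
\end{equation}

Assume that $\kappa>3b/\sigma$. Then $\kappa^2-2\kappa b/\sigma>3b^2/\sigma^2\ge n$, so
the constant in (\ref{gap}) is positive. By Theorem \ref{lich}(2) and the boundedness
of $\Phi$, the operator $P$ is essentially self-adjoint. Hence its closure is
invertible on $L^2$. Let $v=P^{-1}f$, which is smooth by ellipticity. Choose smooth
compactly supported $u_k$ with $u_k\to v$ and $Pu_k\to f$ in $L^2$.

Since $Q^2=0$, the forms $Qu_k$ and $Q^*u_l$ are orthogonal for all $k,l$. So $Qu_k$
and $Q^*u_k$ converge separately in $L^2$, and $f=Qv+Q^*v$ is an orthogonal
decomposition. But $f$ is orthogonal to every $Q^*u_k$, because $Qf=0$. Thus $Q^*v=0$
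and $f=Qv$, which contradicts (*).

Therefore $\kappa\le3b/\sigma$, that is,
\[\mu^2(1-r)^2\sigma^4\le81\cdot32\,n^3\log2N.\]
As $\mu\ge n^2/8$ and $64\cdot81\cdot32<2^{18}$, the theorem follows. \qed

\end{document}
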